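\documentclass[11pt]{amsart}
\usepackage[left=1in, right=1in, top=1.2in, bottom=1.2in]{geometry}
\usepackage{amssymb, mathtools, microtype}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[The Michaux--Villemaire property]{The Michaux--Villemaire property for sparse expansions of Presburger arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
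We study when an expansion of Presburger arithmetic is determined by the subsets of $\N$ that it defines.
We prove Schulz's conjecture that every proper expansion of $(\N,+,k^{\N})$ defines a new subset of $\N$.
The powers of $k$ may be replaced by any finite union of lacunary sequences, carrying arbitrary relations.
The proof rests on a structure theorem that turns a periodicity condition on unary definable sets into a description of all definable sets.
We also show that B\"uchi arithmetic has the same property, and that some expansion of Presburger arithmetic does not.
\end{abstract}
\maketitle

\section{Introduction}

We ask how much of an expansion of Presburger arithmetic $(\N,+)$ can be read off from the subsets of $\N$ that it defines.
We show that for expansions by sufficiently sparse sets, the unary definable sets determine all the others.
The argument combines a definable derivative operation with the dynamics of translation on subsets of $\Z^d$.

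The subsets of $\N$ definable in $(\N,+)$ are the eventually periodic ones, and the definable subsets of $\N^d$ are the semilinear ones.
Michaux and Villemaire \cite[Theorem 5.1]{MV96} showed that the first description forces the second: after adjoining any relation that is not semilinear, one can define a subset of $\N$ that is not eventually periodic.
This reduces the Cobham--Semenov theorem to its one-dimensional case, and it is closely related to Muchnik's criterion for semilinearity \cite{Muc03}.
The real line behaves differently, since all o-minimal structures on $\R$ have the same definable subsets of $\R$.
We adopt the terminology of Schulz \cite{Sch26}.

\begin{defn}
A structure $\calM$ has the \emph{Michaux--Villemaire property} if, whenever an expansion $\calE$ of $\calM$ has the same unary definable sets as $\calM$, every set definable in $\calE$ is definable in $\calM$.
\end{defn}

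The first test case beyond $(\N,+)$ is its expansion by $k^{\N}=\{1,k,k^2,\ldots\}$, whose definable sets were analyzed by Semenov \cite{Sem80}.
B\`es \cite{Bes97} proved that $k^{\N}$ is definable from addition and any $k$-automatic set that is not semilinear.
Bell, Block Gorman and Schulz \cite{BBS25} proved that a $k$-automatic subset of $\N$ is either definable in $(\N,+,k^{\N})$ or, together with addition, defines all $k$-automatic sets.

Schulz \cite[Conjecture 1.2]{Sch26} conjectured that $(\N,+,k^{\N})$ has the Michaux--Villemaire property.
He proved the required conclusion for sets having $o(n)$ points in $[0,n]^d$.
This leaves out, for instance, the graph of any linearly bounded function from $\N$ to $\N$.
We prove the conjecture, in a form that uses no arithmetic property of the powers of $k$.

\begin{defn}
A set $R$ of positive integers is \emph{lacunary} if $|R\cap[t,2t]|$ is bounded independently of $t$.
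A \emph{relation on $R$} is an arbitrary subset of $R^n$ for some $n$.
\end{defn}

\begin{theoremA}[Corollary \ref{cor:A}]\label{A}
For every $k\geq 2$, the structure $(\N,+,k^{\N})$ has the Michaux--Villemaire property.
More generally, if $R$ is lacunary, then so does every expansion of $(\N,+,R)$ by relations on $R$.
\end{theoremA}

The theorem applies to the Fibonacci numbers, to the factorials, and to $(\N,+,k_1^{\N},\ldots,k_n^{\N})$.
The last structure is undecidable once two of the bases are multiplicatively independent \cite{HS22}.
As Schulz points out, his conjecture also extends the dichotomy of \cite{BBS25} to relations of every arity.

Theorem \ref{A} follows from a structure theorem, which is easier to state over $\Z$.
For $X\subseteq\Z^d$ and $v\in\Z^d$, define the \emph{derivative}
\[
\partial_vX:=\{x\in\Z^d:\text{exactly one of $x$ and $x+v$ lies in $X$}\}.
\]
Intervals are intervals of integers, and the length of an interval is its number of elements.

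\begin{defn}\label{def:thin}
A set $S\subseteq\Z$ is \emph{thin} if for every $g$ there is $L$ such that each interval of length $L$ contains an interval of length $g$ disjoint from $S$.
A family of sets is \emph{uniformly thin} if, for each $g$, one $L$ works for all its members.
An expansion of $(\Z,<,+)$ is \emph{thinly periodic} if the following hold:
\begin{enumerate}
\item[(P1)] for every definable $X\subseteq\Z$ there is $m\geq1$ such that $\partial_mX$ is thin;
\item[(P2)] if $S,S'\subseteq\Z$ are definable and thin, then so is $S-S'=\{s-s':s\in S,\ s'\in S'\}$.
\end{enumerate}
\end{defn}

Thin sets are exactly the sets that are not piecewise syndetic.
Both (P1) and (P2) mention only unary sets, yet together they control every arity.

\begin{theoremA}[Theorem \ref{thm:B}]\label{B}
Let $X\subseteq\Z^d$ be definable in a thinly periodic structure.
Then there is a definable thin set $S\subseteq\Z$ such that:
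\begin{enumerate}
\item $\partial_{v_1}\cdots\partial_{v_n}X\subseteq S^d$ for some nonzero $v_1,\ldots,v_n\in\Z^d$;
\item for some $m\geq1$ and finitely many linear forms $\ell:\Z^d\to\Z$, membership of $x$ in $X$ depends only on $x$ modulo $m$ and on which of the inequalities $\ell(x)\leq s$, with $s\in S$, hold.
\end{enumerate}
\end{theoremA}

When every definable subset of $\Z$ is definable in $(\Z,<,+)$, the set $S$ is finite, and part (2) is the theorem of Michaux and Villemaire.

The proof has a parallel in work of Bell and Block Gorman \cite{BBG23} on subsets of $[0,1]$ recognized by B\"uchi automata.
They apply a definable derivative, that of Cantor and Bendixson, a bounded number of times to a closed nowhere dense set.
Either this exhausts the set, which is then sparse and built linearly from powers of the base, or it exposes a definable Cantor set.
We prove a similar dichotomy in $\Z^d$, using the derivatives $\partial_v$.
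Their bound on the number of steps comes from the states of an automaton.
Here no automaton is available, and the bound comes from Lemma \ref{lem:stab}: the limits of translates of a definable set have only finitely many groups of periods.
Otherwise one can define a Toeplitz-like subset of $\Z$, which takes over the role of the Cantor set.

Two further ideas have precedents.
Kari and Szabados \cite{KS20} used products of difference operators to annihilate configurations of low complexity.
Recovering a set from its local periods and its sections follows the pattern of \cite{Muc03}.

Our last two results concern structures outside the scope of Theorem \ref{A}.
Let $V_k(x)$ denote the largest power of $k$ dividing $x$.

\begin{theoremA}[Theorem \ref{thm:C}]\label{C}
For every $k\geq2$, B\"uchi arithmetic $(\N,+,V_k)$ has the Michaux--Villemaire property.
\end{theoremA}

\begin{theoremA}[Theorem \ref{thm:D}]\label{D}
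There is an expansion of $(\N,+)$ that does not have the Michaux--Villemaire property.
\end{theoremA}

\subsection{Background on Presburger arithmetic.}
An expansion of $(\N,+)$ is identified with the expansion of $(\Z,<,+)$ by the same relations.
A subset of $\Z^d$ is definable in the latter precisely when its pieces in the $2^d$ orthants, reflected into $\N^d$, are definable in the former.
The Michaux--Villemaire property is therefore unaffected by this identification.
Every integer is definable, so parameters play no role.
Each $\Z^d$ has a definable well-ordering, so we may choose elements from nonempty definable sets definably and uniformly.

A \emph{Presburger set} is a set definable in $(\Z,<,+)$.
By Presburger's quantifier elimination, it is a Boolean combination of linear inequalities with integer coefficients and congruences $x_i\equiv a\pmod m$.
For $Z\subseteq\Z^n\times\Z^d$ and $s\in\Z^n$, we write $Z_s$ for the fiber $\{x:(s,x)\in Z\}$.

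\subsection{Background on symbolic dynamics.}
We identify subsets of $\Z^d$ with their indicator functions, which are points of the compact space $\{0,1\}^{\Z^d}$.
Limits of sets are taken in this space.
The indicator function of $\partial_vX$ is $1_X(x)+1_X(x+v)$ modulo $2$.
Hence the operators $\partial_v$ are continuous, and they commute with each other and with translations.

The \emph{hull} of a family $(X_y)$ of subsets of $\Z^d$ is the closure of the set of all translates $X_y-x$.
The hull of a single set is the hull of the corresponding one-member family.
The \emph{stabilizer} of $W\subseteq\Z^d$ is the group $\{v:\partial_vW=\emptyset\}$, and $W$ is \emph{periodic} if this group is nonzero.

\subsection{Background on automata theory.}
This material is needed only for Theorem \ref{C}.
A subset of $\N^d$ is \emph{$k$-automatic} if a finite automaton recognizes the base-$k$ expansions of its elements, padded with zeros to a common length.
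The digits may be read in either direction.
By the B\"uchi--Bruy\`ere theorem \cite{BHMV94}, these are exactly the sets definable in $(\N,+,V_k)$.
A $k$-automatic set $A\subseteq\N$ is \emph{sparse} if $|A\cap[0,N]|$ is bounded by a polynomial in $\log N$.

\begin{fact}\label{fact:aut}
Let $A\subseteq\N$ be $k$-automatic.
\begin{enumerate}
\item If $A$ is not sparse, then the expansions without leading zeros of its elements include all words in $u\{a,b\}^*w$, for some words $u,w$ and distinct words $a,b$ of equal length.
\item If $A$ is sparse, then there are $c,n\geq1$ such that for each $x\in A$, the number $cx$ is a sum of at most $n$ terms $\pm k^i$.
\item If $A\subseteq k^{\N}$, then $\{i:k^i\in A\}$ is eventually periodic.
\item If $h:A\to\N$ has $k$-automatic graph, then $h(x)=O(x+1)$.
\end{enumerate}
\end{fact}

For (1), see \cite[Proposition 7.1]{BM19}.
The same result writes a sparse language as a finite union of languages $u_0w_1^*u_1\cdots w_n^*u_n$, and summing geometric series gives (2), as in \cite{BBG23} and \cite{Sch26}.
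Parts (3) and (4) are standard pumping arguments; see \cite[Proposition 6.1]{BG04} for (4).

\section{Preliminaries on thin and lacunary sets}

In this section we show that each structure in Theorem \ref{A} either codes all tuples by single integers or is thinly periodic.

\begin{rmk}\label{rmk:thin}
We use the following consequences of Definition \ref{def:thin} without further comment.
Subsets, translates and negatives of thin sets are thin.
So are finite unions, since one can find a gap of one set inside a long gap of another.
If $S$ is thin and $c\geq1$, then $\{x:cx\in S\}$ is thin.
A limit of members of a uniformly thin family is thin.
If $S$ is not thin, then $S+[0,g]$ contains arbitrarily long intervals for some $g$.
\end{rmk}

Let $R\subseteq\Z$ be nonempty, and let $\calM$ be an expansion of $(\Z,<,+,R)$ by relations on $R$.
Call a formula \emph{bounded} if it has the form
\[
Q_1r_1\in R\ \cdots\ Q_nr_n\in R\quad\theta,
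\]
where each $Q_i$ is a quantifier and $\theta$ is a Boolean combination of Presburger formulas and of the added relations applied to variables among $\bar r=(r_1,\ldots,r_n)$.

Let $\varphi(x,y)$ be bounded, where $x$ is a tuple and $y$ is a single variable.
By quantifier elimination, we may arrange that $y$ occurs only in congruences $y\equiv a\pmod m$ and in finitely many inequalities $cy\leq t(x,\bar r)$.
Here $m,c\geq1$ are fixed and each $t$ is affine with integer coefficients.
If exactly one of $\varphi(x,y)$ and $\varphi(x,y+m)$ holds, then one of these inequalities must change its truth value, so
\begin{equation}\label{eq:cross}
cy\leq t(x,\bar r)<cy+cm\qquad\text{for one of these $t$ and some }\bar r\in R^n.
\end{equation}

The next lemma is a discrete form of an argument of Friedman and Miller \cite{FM01}, which Schulz adapted to Presburger arithmetic in \cite{Sch22}.
We include a proof because we need the uniformity.

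\begin{lem}\label{lem:bounded}
Every formula is equivalent in $\calM$ to a bounded formula.
The latter can be chosen independently of the interpretation of the added relations.
\end{lem}
\begin{proof}
Up to equivalence, bounded formulas include the atomic ones and are closed under Boolean operations.
It remains to treat $\exists y\,\varphi(x,y)$ with $\varphi$ as above.
Move a witness $y$ toward $0$ in steps of size $m$ for as long as it remains a witness.
By \eqref{eq:cross}, we reach a witness within distance $m$ of either $0$ or a number $t(x,\bar r)/c$.
Thus $\exists y\,\varphi$ is equivalent to the disjunction of the formulas
\[
\varphi(x,i)\qquad\text{and}\qquad\exists\bar r'\in R^n\ \varphi\bigl(x,\lfloor t(x,\bar r')/c\rfloor+i\bigr),
\]
over the finitely many $t$ and all $|i|\leq m+1$.
Each of these is bounded.
\end{proof}

For the rest of this section, $R$ is lacunary.
Adding $1$ to $R$ changes no definable set, so we assume $1\in R$.
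Put
\[
R_{(n)}:=\{\epsilon_1r_1+\cdots+\epsilon_nr_n:r_i\in R,\ \epsilon_i\in\{-1,0,1\}\}.
\]
Call $S\subseteq\Z$ \emph{$R$-small} if $\{cs:s\in S\}\subseteq R_{(n)}$ for some $c,n\geq1$.
Finite sets are $R$-small, and $R$-small sets are closed under subsets, finite unions, sums and differences.

\begin{lem}\label{lem:code}
If $S$ is $R$-small, then for each $d$ some function definable in $(\Z,<,+,R)$ is defined and injective on $S^d$, with values in $\Z$.
\end{lem}
\begin{proof}
We may assume $S=\{x:cx\in R_{(n)}\}$.
Choosing representations definably gives a definable injection of $S^d$ into $R^e\times\{-1,0,1\}^e$, where $e=nd$.

If $r_1+\cdots+r_e=x$ with all $r_i\in R$, then the largest $r_i$ lies in $[x/e,x]$.
This interval contains boundedly many elements of $R$.
By induction on $e$, the sum map on $R^e$ therefore has fibers of bounded size.
Hence the map $\sigma$ on $R^e\times\{-1,0,1\}^e$ that adds up the first $e$ coordinates has fibers of size at most some $K$.
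Send a point $p$ to $K\sigma(p)+i$, where $i$ is the number of points that precede $p$ lexicographically in its fiber.
This map is definable and injective.
\end{proof}

\begin{prop}\label{prop:lac}
At least one of the following holds:
\begin{enumerate}
\item for each $d$, the structure $\calM$ defines an injection $\Z^d\to\Z$;
\item $\calM$ is thinly periodic, and it defines an injection $S^d\to\Z$ for each $d$ and each definable thin $S$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that some $R_{(n)}$ is not thin.
Then some $R_{(n+g)}$ contains arbitrarily long intervals, and taking differences gives $R_{(2n+2g)}=\Z$.
So $\Z$ is $R$-small, and (1) follows from Lemma \ref{lem:code}.

Otherwise every $R$-small set is thin.
Let $X\subseteq\Z$ be definable.
By Lemma \ref{lem:bounded} and \eqref{eq:cross}, the set $\partial_mX$ is $R$-small for some $m\geq1$.
This gives (P1).
If $X$ is itself thin, there is $L$ such that $X$ contains no progression $x,x+m,\ldots,x+Lm$.
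Then $X\subseteq\partial_mX-[0,Lm]$, so $X$ is $R$-small.
Thus a definable set is thin exactly when it is $R$-small.
This gives (P2), and Lemma \ref{lem:code} gives the injections.
\end{proof}

\section{Periodicity in definable families}

Throughout this section, definability refers to an expansion of $(\Z,<,+)$ that satisfies (P1).
We show that finitely many derivatives remove all long arithmetic progressions of any fixed difference from a definable set.
We begin with the Toeplitz-like set mentioned in the introduction.

\begin{lem}\label{lem:groups}
A definable family $(\Lambda_y)$ of subgroups of $\Z^d$ has only finitely many distinct members.
\end{lem}
\begin{proof}
First let $d=1$, and suppose there are infinitely many members.
For $t\in\N$, let $H_t$ be the intersection of those $\Lambda_y$ that meet $[1,t]$, with $H_t=\Z$ if there are none.
The $H_t$ form a definable decreasing family of nonzero subgroups with intersection $\{0\}$.
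List their distinct positive generators as $1=a_0<a_1<\cdots$, so that $a_j\mid a_{j+1}$.
The relation ``$a$ is one of the $a_j$ and $a\mid x$'' is definable, and hence so is
\[
T:=\bigcup_{j\geq0}\,(a_j+a_{j+2}\Z).
\]
If $x\equiv a_j\pmod{a_{j+1}}$, then $j$ is the largest index with $a_j\mid x$.
Such an $x$ therefore lies in $T$ exactly when $x\equiv a_j\pmod{a_{j+2}}$.

Fix $m\geq1$.
Choose $j$ such that $\gcd(m,a_{j+1})=\gcd(m,a_{j+2})$, and call this number $e$.
Put $h:=(m/e)a_{j+1}$, a positive multiple of $m$.
The integer $a_{j+2}/a_{j+1}>1$ divides $a_{j+2}/e$, which is coprime to $m/e$.
Hence $a_{j+2}\nmid h$.
For every $x\in a_j+a_{j+2}\Z$ we thus have $x\in T$ and $x+h\notin T$, so $\partial_mT$ meets $[x,x+h]$.
It follows that $\partial_mT$ is not thin.
Since $m$ was arbitrary, this contradicts (P1).

Now let $d>1$ and write $\Z^d=\Z\times\Z^{d-1}$.
By induction, the projection of $\Lambda_y$ to $\Z$ and the group $\{b:(0,b)\in\Lambda_y\}$ take finitely many values.
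Passing to a definable subfamily, we may assume that they are constant, say $a\Z$ and $K$.
If $a=0$, we are done.
Otherwise $\Lambda_y=(\{0\}\times K)+\Z(a,b_y)$ for some $b_y$, and $\Lambda_y$ is determined by the class of $b_y$ in $\Z^{d-1}/K$.

Let $\chi:\Z^{d-1}\to\Z$ be a homomorphism vanishing on $K$.
The groups $\{\chi(b):(x,b)\in\Lambda_y\text{ for some }x\}=\chi(b_y)\Z$ form a definable family.
By the case $d=1$, the integer $\chi(b_y)$ takes finitely many values.
This holds for every such $\chi$, and $\Z^{d-1}/K$ is finitely generated.
So the $b_y$ lie in finitely many classes.
\end{proof}

The points of a hull need not be definable, but their stabilizers still fit into a definable family.

\begin{lem}\label{lem:stab}
Let $\Omega$ be the hull of a definable family $(X_y)$ of subsets of $\Z^d$.
Then only finitely many groups occur as stabilizers of points of $\Omega$.
\end{lem}
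\begin{proof}
For $\bar v=(v_1,\ldots,v_d)\in(\Z^d)^d$, let $G(\bar v)$ be the group of all $w\in\Z^d$ that fix every point of $\Omega$ fixed by $v_1,\ldots,v_d$.
We claim that $w\in G(\bar v)$ if and only if there is $N$ such that, for all $y$ and $x$,
\[
\bigl(x+[-N,N]^d\bigr)\cap\bigcup_{i=1}^d\partial_{v_i}X_y=\emptyset\quad\Longrightarrow\quad x\notin\partial_wX_y.
\]
Suppose that for every $N$ there is a counterexample $(y_N,x_N)$.
Then a limit point $W$ of the sets $X_{y_N}-x_N$ is fixed by each $v_i$ and has $0\in\partial_wW$, so $w\notin G(\bar v)$.
Conversely, suppose that $W\in\Omega$ is fixed by each $v_i$ but not by $w$.
Approximating $W$ on a large box around a point of $\partial_wW$ gives a counterexample for every $N$.
This proves the claim.

The groups $G(\bar v)$ thus form a definable family, which is finite by Lemma \ref{lem:groups}.
The stabilizer of any $W\in\Omega$ is generated by some tuple $\bar v$, and it is then equal to $G(\bar v)$.
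\end{proof}

Next we show that (P1) holds uniformly in families.

\begin{prop}\label{prop:uniform}
For every definable family $(X_y)$ of subsets of $\Z$, there is $m\geq1$ such that the family $(\partial_mX_y)$ is uniformly thin.
\end{prop}
\begin{proof}
Let $\Omega$ be the hull of the family.
By Lemma \ref{lem:stab}, some $m\geq1$ fixes all periodic points of $\Omega$.
Suppose that $(\partial_mX_y)$ is not uniformly thin.
By compactness, there is $g$ such that
\[
\Omega':=\{W\in\Omega:\partial_mW\text{ meets every interval of length }g\}
\]
is nonempty.
This set is closed and translation invariant, and by the choice of $m$ it contains no periodic point.

Call a word of length $n+1$ \emph{admissible} if it is the restriction to $[0,n]$ of a point of $\Omega'$.
Every such word is the restriction to $[0,n]$ of some $X_y-x$, so it can be named by the triple $(y,x,n)$.
By compactness, the word named by $(y,x,n)$ is admissible if and only if, for every $N$, it is also named by some $(y',x',n)$ such that $\partial_mX_{y'}$ meets every subinterval of length $g$ of $[x'-N,x'+N]$.
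This condition is first order, and so is the lexicographic comparison of two named words.

Let $w_n$ be the lexicographically least admissible word of length $n+1$.
Admissible words have admissible prefixes and admissible extensions, so $w_n$ is a prefix of $w_{n+1}$.
The limit of the words $w_n$ is therefore the indicator function of a definable set $U\subseteq\N$.
By compactness, $U=W\cap\N$ for some $W\in\Omega'$.

By (P1), there is $m'\geq1$ such that $\partial_{m'}U$ misses arbitrarily long intervals of $\N$.
The set $\partial_{m'}W$ misses the same intervals.
Some limit of translates of $W$ is then fixed by $m'$ and lies in $\Omega'$, a contradiction.
\end{proof}

\begin{prop}\label{prop:kill}
Let $X\subseteq\Z^d$ be definable.
There are nonzero $v_1,\ldots,v_n\in\Z^d$ such that, for each nonzero $v\in\Z^d$, the arithmetic progressions of difference $v$ in $\partial_{v_1}\cdots\partial_{v_n}X$ have bounded length.
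\end{prop}
\begin{proof}
Let $\Omega$ be the hull of $X$.
Using Lemma \ref{lem:stab}, choose $v_1,\ldots,v_n$ by taking one nonzero vector from each nonzero stabilizer of a point of $\Omega$.
Put $\partial:=\partial_{v_1}\cdots\partial_{v_n}$.
Since derivatives commute, $\partial W=\emptyset$ for every periodic $W\in\Omega$.

Suppose that $\partial X$ contains arbitrarily long progressions of difference $v\neq0$.
Translating their middle terms to the origin and passing to a limit, we find $W\in\Omega$ with $\Z v\subseteq\partial W$.

Apply Proposition \ref{prop:uniform} to the sets $X^x:=\{j\in\Z:x+jv\in X\}$, where $x\in\Z^d$, and let $m$ be the resulting integer.
For each $x$, the set $\{j:x+jv\in\partial_{mv}W\}$ is a limit of sets $\partial_mX^{x'}$, so it is thin.
The union of these sets over $x\in[-N,N]^d$ is thin as well, so it omits some integer $j_N$.
In other words, $\partial_{mv}(W-j_Nv)$ misses $[-N,N]^d$.

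Let $W'\in\Omega$ be a limit point of the sets $W-j_Nv$.
Then $W'$ is fixed by $mv$, so $\partial W'=\emptyset$.
On the other hand, $0\in\partial(W-j_Nv)$ for all $N$, so $0\in\partial W'$.
This is a contradiction.
\end{proof}

\section{A structure theorem and Schulz's conjecture}

Until the proof of Theorem \ref{A}, definability refers to a thinly periodic structure.
We first show that the set produced by Proposition \ref{prop:kill} has thin coordinate projections.
Condition (P2) enters by forbidding a definable function from increasing steeply along long progressions.

\begin{lem}\label{lem:steep}
Let $f:\Z\to\Z$ be definable and let $m\geq1$.
For all sufficiently large $L$, there is no $x$ such that
\[
f(x+(j+1)m)-f(x+jm)>L\qquad\text{for all }0\leq j<L.
\]
\end{lem}
\begin{proof}
An $x$ that works for $L$ also works for every smaller value.
So if the lemma fails, we can definably choose such an $x_L$ for every $L\geq1$.
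Put $u_L(j):=f(x_L+jm)-f(x_L)$ for $0\leq j\leq L$.
Then $u_L(L)>L^2$.
The definable set $G:=\{u_L(L):L\geq1\}$ is therefore infinite and has at most $N$ elements below $N^2$.
In particular, it has unbounded gaps.

For $p\in G$, let $\gamma(p)$ be the distance from $p$ to the next element of $G$.
Let $p_1<p_2<\cdots$ list those $p\in G$ for which $\gamma(p)\geq u_1(1)+2$ and $\gamma(p)>\gamma(p')$ for all $p'<p$ in $G$.
Let $L_i$ be the largest $L$ with $u_L(L)+2L\leq\gamma(p_i)$.
Then $L_i\to\infty$, and the sets
\[
A:=\{p_i+u_{L_i}(j):i\geq1,\ 0\leq j\leq L_i\},\qquad
A':=\{p_i+u_{L_i}(j)+j:i\geq1,\ 0\leq j\leq L_i\}
\]
are definable.
In either set, the points with index $i$ are more than $L_i$ apart and lie in $[p_i,p_{i+1}-L_i]$.
So the gaps of $A$ and of $A'$ tend to infinity, and both sets are thin.
But $A'-A\supseteq\N$, which contradicts (P2).
\end{proof}

\begin{prop}\label{prop:curve}
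Let $D\subseteq\Z$ be definable and not thin, and let $f:D\to\Z^d$ be definable.
Then there are $m\geq1$ and $v\in\Z^d$ such that, for every $L$, some $x$ satisfies
\[
x+jm\in D\quad\text{and}\quad f(x+jm)=f(x)+jv\qquad\text{for all }0\leq j\leq L.
\]
\end{prop}
\begin{proof}
Extend $f=(f_1,\ldots,f_d)$ by zero to all of $\Z$.
Apply Proposition \ref{prop:uniform} to the family consisting of $D$ and all the sets
\[
U_{i,a,b}:=\{x:f_i(x+a)-f_i(x)>b\}\qquad(1\leq i\leq d,\ a,b\in\Z),
\]
and let $m$ be the resulting integer.
Choose $K$ so that the conclusion of Lemma \ref{lem:steep} holds with $L=K$, for this $m$ and each of the functions $\pm f_i$.
Let $T$ be the union of $\partial_mD$ and the sets $\partial_mU_{i,m,b}$ with $1\leq i\leq d$ and $-K-1\leq b\leq K$.
This set is thin.

Let $L\geq K$.
Since $T-[0,Lm]$ is thin and $D$ is not, there is $x\in D$ such that $[x,x+Lm]$ misses $T$.
Then $x+jm\in D$ for $0\leq j\leq L$.
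For each $i$ and each $b\in[-K-1,K]$, the truth of the inequality
\[
f_i(x+(j+1)m)-f_i(x+jm)>b
\]
does not depend on $j\in[0,L]$.
By the choice of $K$, the left side is neither always greater than $K$ nor always less than $-K$.
So it is a constant in $[-K,K]$.
This yields a vector $v\in[-K,K]^d$ that works for $L$, and one such vector works for arbitrarily large $L$.
\end{proof}

\begin{cor}\label{cor:thin}
If $X\subseteq\Z^d$ is definable, then $\partial_{v_1}\cdots\partial_{v_n}X\subseteq S^d$ for some nonzero $v_1,\ldots,v_n$ and some definable thin $S$.
\end{cor}
\begin{proof}
Let $B:=\partial_{v_1}\cdots\partial_{v_n}X$ be as in Proposition \ref{prop:kill}.
Suppose that the projection $D$ of $B$ to the $i$-th coordinate is not thin.
Choose a definable $f:D\to B$ with $f_i(x)=x$.
By Proposition \ref{prop:curve}, the set $B$ contains arbitrarily long progressions with a fixed difference $v$.
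The $i$-th coordinate of $v$ is $m\neq0$, so this contradicts the choice of $B$.
Thus all $d$ projections of $B$ are thin, and we take $S$ to be their union.
\end{proof}

It remains to undo the derivatives.
Fix $m\geq1$, a finite set $\Phi$ of linear forms $\Z^d\to\Z$, and a nonempty set $S\subseteq\Z$.
Declare $x$ and $x'$ equivalent if they are congruent modulo $m$ and
\[
\ell(x)\leq s\iff\ell(x')\leq s\qquad\text{for all }\ell\in\Phi\text{ and }s\in S.
\]
We call the equivalence classes \emph{cells}.
A set, not necessarily definable, is \emph{thinly semilinear} if it is a union of cells for some $m$, some $\Phi$ and some definable thin $S$.
Enlarging $S$ only refines the cells.

\begin{rmk}\label{rmk:cells}
A cell is cut out by a residue class modulo $m$ and by inequalities $s_\ell<\ell(x)\leq s'_\ell$ for $\ell\in\Phi$.
Here $s_\ell,s'_\ell\in S$, and some of the inequalities may be omitted.
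Hence there are finitely many Presburger sets $Z\subseteq\Z^e\times\Z^d$, with $e=2|\Phi|$, such that every cell is a fiber $Z_s$ of one of them with $s\in S^e$.
Every fiber of these sets is the intersection of a convex set with a coset of $m\Z^d$.
\end{rmk}

\begin{lem}\label{lem:fibers}
Let $S$ be definable and thin, and let $Z^i\subseteq\Z^{e_i}\times\Z^d$ be finitely many Presburger sets.
Suppose that membership of $x$ in a set $X\subseteq\Z^d$ depends only on which of the fibers $Z^i_s$, with $s\in S^{e_i}$, contain $x$.
Then $X$ is thinly semilinear.
\end{lem}
\begin{proof}
Write the $Z^i$ as Boolean combinations of congruences modulo a common $m$ and inequalities $\ell(x)\leq t(s)$, with $\ell$ linear and $t$ affine.
Let $\Phi$ consist of the forms $\ell$ that occur.
Let $S'$ be the union of $\{0\}$ and the finitely many sets $t(S^{e_i})$.
Then $S'$ is definable, and it is thin by repeated use of (P2).
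Each fiber $Z^i_s$ with $s\in S^{e_i}$ is a union of cells for $(m,\Phi,S')$, and hence so is $X$.
\end{proof}

A \emph{section} of $X\subseteq\Z^d$ is a subset of $\Z^{d-1}$ obtained by fixing the value of one coordinate.

\begin{lem}\label{lem:integrate}
Let $X\subseteq\Z^d$ and $v\in\Z^d\setminus\{0\}$.
If $\partial_vX$ and all sections of $X$ are thinly semilinear, then so is $X$.
\end{lem}
\begin{proof}
After permuting coordinates, we may assume that the first coordinate of $v$ has absolute value $a\geq1$.
Each $x\in\Z^d$ is uniquely of the form $\pi(x)+j(x)v$, where the first coordinate of $\pi(x)$ lies in $[0,a-1]$.
The maps $\pi$ and $j$ have Presburger graphs.
Let $I(x)$ be the set of integers $i$ with $0\leq i<j(x)$ or $j(x)\leq i<0$.
Telescoping gives
\begin{equation}\label{eq:parity}
1_X(x)\equiv1_X(\pi(x))+\bigl|\{i\in I(x):\pi(x)+iv\in\partial_vX\}\bigr|\pmod 2.
\end{equation}

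Choose one definable thin set $S$ that serves for $\partial_vX$ and for the $a$ sections of $X$ with first coordinate in $[0,a-1]$.
By Remark \ref{rmk:cells}, the first term on the right of \eqref{eq:parity} is determined by membership of $x$ in the fibers of finitely many Presburger sets, with parameters in $S$.

For the second term, let $m$ be the modulus of the cells for $\partial_vX$, and let $m'$ be the order of $v$ in $(\Z/m\Z)^d$.
Let $Z$ be one of the Presburger sets that Remark \ref{rmk:cells} provides for these cells.
For all $s$ and $x$, the set
\[
J(s,x):=\{i\in I(x):\pi(x)+iv\in Z_s\}
\]
is empty or a finite arithmetic progression of difference $m'$.
Its size is odd exactly when it is nonempty and $2m'$ divides $\max J(s,x)-\min J(s,x)$.
Thus $Z':=\{(s,x):|J(s,x)|\text{ is odd}\}$ is a Presburger set.

The set $\partial_vX$ is a disjoint union of cells.
So the parity of the second term in \eqref{eq:parity} is determined by which fibers $Z'_s$, with parameters in $S$, contain $x$.
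Lemma \ref{lem:fibers} now applies.
\end{proof}

\begin{thm}[Theorem \ref{B}]\label{thm:B}
Let $X\subseteq\Z^d$ be definable in a thinly periodic structure.
Then $X$ is thinly semilinear, and $\partial_{v_1}\cdots\partial_{v_n}X\subseteq S^d$ for some nonzero $v_1,\ldots,v_n$ and some definable thin $S$.
\end{thm}
\begin{proof}
The second assertion is Corollary \ref{cor:thin}.
We prove the first by induction on $d$, the case $d=0$ being trivial.
Put $X_0:=X$ and $X_i:=\partial_{v_i}X_{i-1}$ for $1\leq i\leq n$.
Since $X_n\subseteq S^d$, it is thinly semilinear by Lemma \ref{lem:fibers}, applied to the diagonal of $\Z^d\times\Z^d$.
Each $X_i$ is definable, so its sections are thinly semilinear by induction.
Applying Lemma \ref{lem:integrate} to $X_{n-1},\ldots,X_0$ in turn completes the proof.
\end{proof}

The union of the thin sets used for the two assertions serves for both, as in the statement of Theorem \ref{B}.

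\begin{cor}[Theorem \ref{A}]\label{cor:A}
If $R$ is lacunary, then every expansion $\calM$ of $(\Z,<,+,R)$ by relations on $R$ has the Michaux--Villemaire property.
In particular, $(\N,+,k^{\N})$ has it.
\end{cor}
\begin{proof}
Let $\calE$ be an expansion of $\calM$ with the same unary definable sets, and let $X\subseteq\Z^d$ be definable in $\calE$.
Suppose that $\calM$ defines an injection $\iota:C\to\Z$, and that $Y\subseteq C$ is definable in $\calE$.
Then $\iota(Y)$ is unary, so $\iota(Y)$ and $Y$ are definable in $\calM$.
This settles case (1) of Proposition \ref{prop:lac}.

In case (2), the structure $\calE$ is thinly periodic, because (P1) and (P2) involve only unary sets.
By Theorem \ref{thm:B}, the set $X$ is a union of cells for some $(m,\Phi,S)$, where $S$ is thin and definable in $\calE$, hence in $\calM$.
For each of the finitely many Presburger sets $Z$ of Remark \ref{rmk:cells}, put
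\[
Y_Z:=\{s\in S^e:Z_s\subseteq X\}.
\]
This set is definable in $\calE$, and $\calM$ defines an injection $S^e\to\Z$.
So $Y_Z$ is definable in $\calM$.
Hence so is $X=\bigcup_Z\bigcup_{s\in Y_Z}Z_s$.
\end{proof}

\section{The Michaux--Villemaire property beyond lacunary sets}

B\"uchi arithmetic fails (P1), since it defines the family of groups $k^i\Z$.
For this structure we show instead that a failure of automaticity can always be detected on a sparse set.
We use Myhill--Nerode classes as definable objects, as in \cite{ZKL17}, and we let them depend on the position, as for automata with advice \cite{KRSZ12}.

\begin{thm}[Theorem \ref{C}]\label{thm:C}
If every subset of $\N$ definable in an expansion $\calE$ of $(\N,+,V_k)$ is $k$-automatic, then every set definable in $\calE$ is $k$-automatic.
\end{thm}
\begin{proof}
Write $P=k^{\N}$, and let ``definable'' refer to $\calE$.
We begin with two observations, whose analogues for $(\N,+,k^{\N})$ appear in \cite{Sch26}.
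Let $S\subseteq\N$ be sparse and $k$-automatic.
\begin{enumerate}
\item[(a)] Every definable subset of $S^n$ is $k$-automatic.
Indeed, $S$ is $P$-small by Fact \ref{fact:aut}(2), so Lemma \ref{lem:code} turns such a subset into a unary set.
\item[(b)] If $D\subseteq S^n$ and $f:D\to\N$ are definable, then $f(D)$ is sparse and $k$-automatic.
It is $k$-automatic because it is unary.
For $\rho\in P$, let $h(\rho)$ be the least element of $P$ such that every element of $f(D)\cap[0,\rho]$ has a preimage in $[0,h(\rho)]^n$.
The graph of $h$ is $k$-automatic by (a), so $h(\rho)=O(\rho)$ by Fact \ref{fact:aut}(4).
Sparseness follows from $|f(D)\cap[0,\rho]|\leq|S\cap[0,h(\rho)]|^n$.
\end{enumerate}

Now let $X\subseteq\N^d$ be definable.
For $\rho\in P$ and $x,x'\in[0,\rho-1]^d$, write $x\sim_\rho x'$ if
\[
x+z\in X\iff x'+z\in X\qquad\text{for all }z\in\rho\N^d.
\]
Let $M_\rho$ be the set of lexicographically least representatives of the classes.
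These objects are definable uniformly in $\rho$.
We claim that $|M_\rho|$ is bounded.

Suppose not.
Then for some $i$, the projections of the sets $M_\rho$ to the $i$-th coordinate have unbounded size.
The unary set $A:=\{\rho+x_i:\rho\in P,\ x\in M_\rho\}$ is $k$-automatic.
It lies in the union of the disjoint intervals $[\rho,2\rho-1]$, and the sizes of its intersections with these intervals are unbounded.
It has a sparse $k$-automatic subset $A'$ with the same property.
Indeed, if $A$ is sparse we take $A'=A$, and otherwise we take the numbers with expansions in $ua^*b^*w$, in the notation of Fact \ref{fact:aut}(1).

For $\alpha\in A'\cap[\rho,2\rho-1]$, definably choose $x(\alpha)\in M_\rho$ with $i$-th coordinate $\alpha-\rho$.
For distinct $\alpha,\alpha'\in A'\cap[\rho,2\rho-1]$, definably choose $z\in\rho\N^d$ such that exactly one of $x(\alpha)+z$ and $x(\alpha')+z$ lies in $X$.
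By (b), the coordinates of all these sums lie in one sparse $k$-automatic set $S$.
By (a), the set $X\cap S^d$ is recognized by a deterministic automaton that reads the least significant digits first.
For each $\rho=k^j$, this automaton must reach pairwise distinct states on the length-$j$ expansions of the tuples $x(\alpha)$ with $\alpha\in A'\cap[\rho,2\rho-1]$.
There are unboundedly many such tuples, which is a contradiction.
The claim follows.

Number the $\sim_\rho$-classes in the order of their representatives.
For each digit vector $\delta\in[0,k-1]^d$, adding $\rho\delta$ maps each $\sim_\rho$-class into a single $\sim_{k\rho}$-class.
Each class is also contained in $X$ or disjoint from it.
By the claim, these transition and acceptance data take finitely many values as $\rho$ varies.
Each value is taken on a definable subset of $P$.
By Fact \ref{fact:aut}(3), the data for $\rho=k^j$ are eventually periodic in $j$.
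A finite automaton can therefore keep track of the class of the digits read so far, and so recognize $X$.
\end{proof}

We finish with the counterexample.
The idea is to put a random binary relation on long arithmetic progressions that lie at unrelated scales.
The unary definable sets then have too little room to store it.
Put
\[
b_j:=2^{3^j},\qquad B_j:=\{b_j,2b_j,3b_j,\ldots,b_j^2\},\qquad R:=\bigcup_{j\geq0}B_j.
\]
For $E\subseteq\bigcup_j(B_j\times B_j)$, let $E_j:=E\cap(B_j\times B_j)$ and $\calE_E:=(\Z,<,+,R,E)$.

\begin{lem}\label{lem:count}
For each formula $\varphi(x)$ in one free variable there is a constant $C$ such that the following holds for all large $j$.
If the $E_i$ with $i\neq j$ are fixed and $E_j$ varies, then the set defined by $\varphi$ in $\calE_E$ takes at most $2^{Cb_j^{5/3}}$ values.
\end{lem}
\begin{proof}
By Lemma \ref{lem:bounded}, we may assume that $\varphi$ is bounded.
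Clearing denominators, we can write it as $\varphi'(cx)$, where the free variable of $\varphi'$ occurs only in congruences modulo some $m$ and in inequalities $x\leq t(\bar r)$.
It suffices to treat $\varphi'$, so we assume that $\varphi$ has this form.

Put $b:=b_{j+1}$, $R^-:=B_0\cup\cdots\cup B_j$ and $R^+:=R\setminus R^-$.
Then $R^-\subseteq[1,b^{2/3}]$ and $R^+\subseteq b\Z$.
Write $x=x^++x^-$ with $x^+\in b\Z$ and $-b/2\leq x^-<b/2$.
Split each quantifier over $R$ into one over $R^+$ and one over $R^-$.
Call $x^+$ and the variables ranging over $R^+$ \emph{upper}, and call the others \emph{lower}.

Each inequality now reads $t^++t^-\leq0$, where $t^+\in b\Z$ is linear in the upper variables and $t^-$ is affine in the lower ones.
For large $j$ we have $|t^-|<b$.
The inequality is then equivalent to ``$t^+<0$, or $t^+=0$ and $t^-\leq0$.''
A congruence on $x$ is a Boolean combination of congruences on $x^+$ and on $x^-$.
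The relation $E$ never holds between an upper and a lower variable.
So we may assume that every atomic formula involves only upper or only lower variables.

We now move the quantifiers inward through disjunctive normal forms, as in the Feferman--Vaught theorem.
This turns $\varphi$ into a Boolean combination of formulas $\alpha(x^+)$ that quantify only over $R^+$ and formulas $\beta(x^-)$ that quantify only over $R^-$.
The number and shape of these formulas do not depend on $j$ or $E$.
The truth of $\alpha(x^+)$ does not depend on $E_j$.

Regard each $\beta$ as defining a set $Y\subseteq\Z$.
As in \eqref{eq:cross}, every point of $\partial_mY$ lies within distance $m$ of a value of one of finitely many fixed affine forms on a tuple from $R^-$.
Such a point can be written as $ub_j+u'$ with $u=O(b_j)$ and $u'=O(b_j^{2/3})$.
Hence $\partial_mY$ is contained in a set of size $O(b_j^{5/3})$ that does not depend on $E$.
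Since $Y$ is determined by $\partial_mY$ and $Y\cap[0,m-1]$, the lemma follows.
\end{proof}

\begin{thm}[Theorem \ref{D}]\label{thm:D}
Choose $E$ by including each element of $\bigcup_j(B_j\times B_j)$ independently with probability $1/2$.
Let $\calM_E$ be the expansion of $(\Z,<,+)$ by all subsets of $\Z$ definable in $\calE_E$.
Then almost surely $\calM_E$ does not have the Michaux--Villemaire property.
\end{thm}
\begin{proof}
The structure $(\calM_E,E)$ has the same definable sets as $\calE_E$, and hence the same unary definable sets as $\calM_E$.
It suffices to show that almost surely $E$ is not definable in $\calM_E$.

Fix formulas $\varphi_1(x),\ldots,\varphi_n(x)$, and let $U_1,\ldots,U_n$ be the sets they define in $\calE_E$.
Fix also a formula $\psi$, and consider the event that $\psi$ defines $E$ in $(\Z,<,+,U_1,\ldots,U_n)$.
This event is Borel, and on it the tuple $(U_1,\ldots,U_n)$ determines $E$.
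Condition on the $E_i$ with $i\neq j$.
By Lemma \ref{lem:count}, at most $2^{O(b_j^{5/3})}$ of the $2^{b_j^2}$ equally likely values of $E_j$ lie in the event.
Letting $j\to\infty$ shows that the event has probability zero.
There are only countably many choices of $\varphi_1,\ldots,\varphi_n$ and $\psi$, so the theorem follows.
\end{proof}

\begin{thebibliography}{BHMV94}

\bibitem[BBG23]{BBG23}
J.~Bell and A.~Block Gorman,
Sparse regular subsets of the reals.
arXiv:2311.11162, 2023.

\bibitem[BBS25]{BBS25}
J.~Bell, A.~Block Gorman and C.~Schulz,
A dichotomy for $k$-automatic expansions of Presburger arithmetic.
arXiv:2508.04851, 2025.

\bibitem[BM19]{BM19}
J.~Bell and R.~Moosa,
$F$-sets and finite automata.
\emph{J. Th\'eor. Nombres Bordeaux} \textbf{31} (2019), 101--130.

\bibitem[B\`es97]{Bes97}
A.~B\`es,
Undecidable extensions of B\"uchi arithmetic and Cobham--Sem\"enov theorem.
\emph{J. Symbolic Logic} \textbf{62} (1997), 1280--1296.

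\bibitem[BG04]{BG04}
A.~Blumensath and E.~Gr\"adel,
Finite presentations of infinite structures: automata and interpretations.
\emph{Theory Comput. Syst.} \textbf{37} (2004), 641--674.

\bibitem[BHMV94]{BHMV94}
V.~Bruy\`ere, G.~Hansel, C.~Michaux and R.~Villemaire,
Logic and $p$-recognizable sets of integers.
\emph{Bull. Belg. Math. Soc. Simon Stevin} \textbf{1} (1994), 191--238.

\bibitem[FM01]{FM01}
H.~Friedman and C.~Miller,
Expansions of o-minimal structures by sparse sets.
\emph{Fund. Math.} \textbf{167} (2001), 55--64.

\bibitem[HS22]{HS22}
P.~Hieronymi and C.~Schulz,
A strong version of Cobham's theorem.
\emph{Proceedings of STOC 2022}, 1172--1179.

\bibitem[KS20]{KS20}
J.~Kari and M.~Szabados,
An algebraic geometric approach to Nivat's conjecture.
\emph{Inform. and Comput.} \textbf{271} (2020), 104481.

\bibitem[KRSZ12]{KRSZ12}
A.~Kruckman, S.~Rubin, J.~Sheridan and B.~Zax,
A Myhill--Nerode theorem for automata with advice.
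\emph{Electron. Proc. Theor. Comput. Sci.} \textbf{96} (2012), 238--246.

\bibitem[MV96]{MV96}
C.~Michaux and R.~Villemaire,
Presburger arithmetic and recognizability of sets of natural numbers by automata: new proofs of Cobham's and Semenov's theorems.
\emph{Ann. Pure Appl. Logic} \textbf{77} (1996), 251--277.

\bibitem[Muc03]{Muc03}
An.~A.~Muchnik,
The definable criterion for definability in Presburger arithmetic and its applications.
\emph{Theoret. Comput. Sci.} \textbf{290} (2003), 1433--1444.

\bibitem[Sch22]{Sch22}
C.~Schulz,
Undefinability of multiplication in Presburger arithmetic with sets of powers.
arXiv:2209.11858, 2022.

\bibitem[Sch26]{Sch26}
C.~Schulz,
Sublinear Michaux--Villemaire over $(\N,+,k^{\N})$.
arXiv:2610.26409, 2026.

\bibitem[Sem80]{Sem80}
A.~L.~Semenov,
On certain extensions of the arithmetic of addition of natural numbers.
\emph{Math. USSR Izv.} \textbf{15} (1980), 401--418.

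\bibitem[ZKL17]{ZKL17}
G.~Zetzsche, D.~Kuske and M.~Lohrey,
On Boolean closed full trios and rational Kripke frames.
\emph{Theory Comput. Syst.} \textbf{60} (2017), 438--472.

\end{thebibliography}
\end{document}
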